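\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\title[The extended Catalan arrangement of type $B_\ell$]{A short proof of Kawanoue's basis theorem for the extended Catalan arrangement of type $B_\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cat}{\operatorname{Cat}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{abstract}
We give a short proof, using commuting difference operators, that
Kawanoue's explicit vector fields form a basis of the module of
logarithmic derivations of the coned extended Catalan arrangement of
type $B_\ell$.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Yoshinaga \cite{Y} from 2004, the coning of every
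extended Catalan arrangement is free. That proof does not exhibit a
basis. In 2021, Suyama and Yoshinaga \cite{SY} found one in type $A$ by
means of discrete integrals, and in 2023, Feigin, Wang and Yoshinaga
\cite{FWY} conjectured one in type $B_2$. In 2024, Kawanoue \cite{K}
proved their conjecture and extended it to type $B_\ell$. This has led
to bases for the extended Shi arrangement of type $B_\ell$ \cite{W} and
for the extended Catalan arrangement of type $D_\ell$ \cite{GWW}. A
different construction, which works for all root systems and relies on
the known freeness, is due to Suyama \cite{Su}.

We know of two proofs of Kawanoue's theorem. The original one combines a
recurrence in the parameter $m$, an evaluation on the outermost
hyperplanes by the Pfaff--Saalsch\"utz formula, a telescoping identity,
and inductions on $m$ and $\ell$. The recent proof by Kawanoue and
Kobayashi \cite[\S2]{KK}, which also covers type $C_\ell$, constructs
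discrete primitives of rational functions. It computes them by Newton
interpolation and two applications of the Pfaff--Saalsch\"utz formula,
and then identifies the result with the polynomials of \cite{K}.

In this article, we prove the theorem directly from the definition of
these polynomials. We write them in terms of commuting operators $T_y$,
each of which is an $m$-th difference between two multiplications.
Tangency to the hyperplanes $x_b\pm x_c=k$ then comes from factoring one
product of consecutive terms in two ways. We need no discrete
primitives, interpolation, recurrence in $m$ or Pfaff--Saalsch\"utz
formula. The only sums evaluated are the $m$-th differences of a
polynomial of degree less than $m$ and of $1/(u+\frac12)$.

\bigskip

The base field is $\bC$, and the notation follows \cite{K}. Fix
$m\in\bZ_{\geq0}$, and put $P(a,b)=\prod_{j=-b}^{b}(a+j)$ for
$b\in\bZ_{\geq0}$. For $\ell\geq1$, the positive roots of type $B_\ell$
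are the $\ell^2$ linear forms $x_a$ $(1\leq a\leq\ell)$ and
$x_b\pm x_c$ $(1\leq b<c\leq\ell)$. The coning $c\cat(B_\ell,m)$ of the
extended Catalan arrangement consists of the following
$1+(2m+1)\ell^2$ hyperplanes of $\bC^{\ell+1}$:
$$
z=0,\qquad \alpha=kz\quad
(\alpha\text{ a positive root},\ k\in\bZ,\ |k|\leq m).
$$
For a central arrangement $\cA$, let $D(\cA)$ be the module of
polynomial derivations $\theta$ such that $\beta$ divides
$\theta(\beta)$ whenever the linear form $\beta$ defines a hyperplane of
$\cA$. The degree of a homogeneous derivation is that of its
coefficients.

For $\ell,u\in\bZ_{\geq0}$, Kawanoue's polynomials are
$$
h_{\ell,m,u}(x;y_1,\dotsc,y_\ell)=
\sum_{0\leq s_1,\dotsc,s_\ell\leq m}
\frac{(-1)^{S_\ell}P(x,m+u+S_\ell)}{\binom{m+u+S_\ell+\frac12}{m+1}}
\prod_{i=1}^\ell\binom{m}{s_i}\frac{P(y_i,u+m+S_{i-1})}{P(y_i,u+S_i)},
$$
with $S_i=s_1+\dotsb+s_i$ and $S_0=0$. When $\ell=0$, the sum has the
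single term $h_{0,m,u}(x)=P(x,m+u)\big/\binom{m+u+\frac12}{m+1}$. For
$\ell\geq1$, put
$$
F_{\ell,m,u,i}=h_{\ell-1,m,u}(x_i;x_1,\dotsc,x_{i-1},x_{i+1},\dotsc,x_\ell)
\qquad(1\leq i\leq\ell),
$$
$$
\delta_{\ell,m,u}=\sum_{i=1}^\ell\widetilde F_{\ell,m,u,i}\,\partial_{x_i},
\qquad
\delta_E=z\partial_z+\sum_{i=1}^\ell x_i\partial_{x_i},
$$
where $\widetilde F=z^{\deg F}F(x_1/z,\dotsc,x_\ell/z)$. Our aim is to
prove the following statement.

\begin{thm}[Kawanoue \cite{K}]\label{Main}
For all $\ell\geq1$ and $m\geq0$, the module $D(c\cat(B_\ell,m))$ is
free with basis
$\delta_E,\delta_{\ell,m,0},\dotsc,\delta_{\ell,m,\ell-1}$.
\end{thm}

As explained in \cite[\S1]{K}, the case $\ell=2$ is the conjecture of
Feigin, Wang and Yoshinaga. The only result on arrangements that we use
is Saito's criterion. Remark \ref{credit} records what the argument
shares with the earlier proofs.

\section{Preliminaries}
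We treat $u$ as the index of a sequence. Let
$T_y=[T_y(u,v)]_{u,v\geq0}$ be the upper triangular matrix whose only
nonzero entries are
$$
T_y(u,u+s)=(-1)^s\binom ms\frac{P(y,u+m)}{P(y,u+s)}
=(-1)^s\binom ms\prod_{j=u+s+1}^{u+m}(y^2-j^2)
\qquad(0\leq s\leq m).
$$
These are even polynomials in $y$. The matrix acts on sequences
$f=(f(u))_{u\geq0}$ of rational functions by
$(T_yf)(u)=\sum_vT_y(u,v)f(v)$. In terms of the difference operator
$(\Delta f)(u)=f(u)-f(u+1)$, this reads
\begin{equation}\label{diff}
(T_yf)(u)=P(y,u+m)\,\Delta^m\Bigl(\frac{f(u)}{P(y,u)}\Bigr).
\end{equation}
Put $g_x(u)=h_{0,m,u}(x)$. The general term of the sum defining
$h_{\ell,m,u}$ is
$g_x(u+S_\ell)\prod_iT_{y_i}(u+S_{i-1},u+S_i)$, so that sum is a matrix
product:
\begin{equation}\label{prod}
h_{\ell,m,u}(x;y_1,\dotsc,y_\ell)=(T_{y_1}\dotsm T_{y_\ell}\,g_x)(u).
\end{equation}

\subsection{The case $\ell=0$}
The main point is that $g_x$ and $g_y$ come from one and the same
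sequence when $y-x$ is a small integer.

\begin{lem}\label{common}
Let $y=x+d$ with $d\in\{0,1,\dotsc,m\}$. Then there is a sequence $f$ in
$\bC(x)$ such that $T_xf=g_x$ and $T_yf=g_y$.
\end{lem}
\begin{proof}
If $q(u)$ is a polynomial in $u$ of degree at most $m$, then
$(q(u)-q(-\frac12))/(u+\frac12)$ is a polynomial of degree less than
$m$, and $\Delta^m$ annihilates it. Hence
$$
\Delta^m\frac{q(u)}{u+\frac12}
=q(-\tfrac12)\,\Delta^m\frac1{u+\frac12}
=\frac{q(-\frac12)\,m!}{(u+\frac12)(u+\frac32)\dotsm(u+m+\frac12)}
=\frac{q(-\frac12)}{(m+1)\binom{m+u+\frac12}{m+1}}.
$$
By \eqref{diff}, this means that
\begin{equation}\label{key}
T_x\Bigl(\frac{P(x,u)\,q(u)}{u+\frac12}\Bigr)=\frac{q(-\frac12)}{m+1}\,g_x,
\end{equation}
and the same holds with $y$ in place of $x$.

Now let $W(u)=(x-u)(x-u+1)\dotsm(y+u)$. Grouping its first $2u+1$
factors, or its last $2u+1$ factors, gives
$$
W(u)=P(x,u)\prod_{j=1}^d(x+j+u)=P(y,u)\prod_{j=1}^d(x+j-1-u).
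$$
The two products over $j$ are polynomials in $u$ of degree $d\leq m$. At
$u=-\frac12$ they take the same value
$\gamma=\prod_{j=1}^d(x+j-\frac12)\neq0$. By \eqref{key}, the sequence
$f(u)=(m+1)W(u)\big/\bigl(\gamma\,(u+\frac12)\bigr)$ satisfies both
equations.
\end{proof}

\subsection{The case $\ell>0$}
We first show that the order of the factors in \eqref{prod} is
irrelevant.

\begin{lem}\label{comm}
For independent variables $x$ and $y$, we have $T_xT_y=T_yT_x$.
\end{lem}
\begin{proof}
Let $L$ be the matrix with $L(u,u)=\lambda_u=u(u+m+1)$, $L(u,u+1)=1$,
and all other entries zero. We claim that $LT_y=T_yL$, that is,
$$
T_y(u+1,u+s)-T_y(u,u+s-1)=(\lambda_{u+s}-\lambda_u)\,T_y(u,u+s)
\qquad(u\geq0,\ s\geq1).
$$
For $s>m$ both sides vanish, since $T_y(u,u+m)=(-1)^m$ for all $u$. For
$1\leq s\leq m$, divide by $(-1)^s\prod_{j=u+s+1}^{u+m}(y^2-j^2)$. The
equation becomes
$$
\binom m{s-1}\bigl\{(u+m+1)^2-(u+s)^2\bigr\}=s\,(2u+m+s+1)\binom ms,
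$$
which holds because $(m+1-s)\binom m{s-1}=s\binom ms$.

Thus $T_x$ and $T_y$ commute with $L$. Taking the upper left
$N\times N$ block preserves products of upper triangular matrices. The
block of $L$ has the distinct eigenvalues
$\lambda_0<\dotsb<\lambda_{N-1}$, so the blocks of $T_x$ and $T_y$ are
diagonal in its eigenbasis. They therefore commute, for every $N$.
\end{proof}

\begin{prop}\label{div}
Every term of the sequence $T_yg_x\pm T_xg_y$ is divisible by
$P(x\pm y,m)$ in $\bC[x,y]$, with the same sign in both places.
\end{prop}
\begin{proof}
If $y=x+d$ with $d\in\{0,\dotsc,m\}$, then Lemmas \ref{common} and
\ref{comm} give
$$
T_yg_x=T_yT_xf=T_xT_yf=T_xg_y.
$$
Exchanging $x$ and $y$ gives the same equality for
$d\in\{-m,\dotsc,0\}$. This proves the case of the minus sign. For the
plus sign, replace $y$ by $-y$ and use $T_{-y}=T_y$ and $g_{-y}=-g_y$.
\end{proof}

\section{Proof of the main theorem}
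We use Saito's criterion in the following form.

\begin{thm}[Saito's criterion, \cite{Sa}, {\cite[Theorem 4.23]{OT}}]\label{Saito}
Let $\cA$ be a central arrangement in $\bC^n$. If $n$ homogeneous
elements of $D(\cA)$ are linearly independent over the polynomial ring
and their degrees add up to $|\cA|$, then they are a basis of $D(\cA)$.
\end{thm}

Write $F_{u,i}=F_{\ell,m,u,i}$, and index its summands by
$(s_j)_{j\neq i}$, where $s_j$ belongs to the variable $x_j$. Each
summand is a nonzero constant multiple of the monomial
\begin{equation}\label{mono}
x_i^{2u}\cdot x_i^{2m+1}\prod_{j\neq i}x_i^{2s_j}x_j^{2(m-s_j)},
\end{equation}
plus terms of lower degree. These monomials are distinct and all have
degree $2m\ell+2u+1$. Hence this is the degree of $F_{u,i}$ for every
$i$, and $\delta_{\ell,m,u}$ is homogeneous of that degree.

\medskip

\noindent I)\quad
\emph{The derivations are logarithmic.} This is clear for $\delta_E$.
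Since $\delta_{\ell,m,u}$ is homogeneous and annihilates $z$, it is
enough to check, at $z=1$, that $P(\alpha,m)$ divides
$\delta_{\ell,m,u}(\alpha)$ for each positive root $\alpha$. For
$\alpha=x_a$, every summand of $F_{u,a}$ contains the factor $P(x_a,m)$.
For $\alpha=x_b\pm x_c$, formula \eqref{prod} and Lemma \ref{comm} give
$$
(F_{u,b}\pm F_{u,c})_{u\geq0}
=\Bigl(\prod_{j\neq b,c}T_{x_j}\Bigr)
\bigl(T_{x_c}g_{x_b}\pm T_{x_b}g_{x_c}\bigr).
$$
The matrices $T_{x_j}$ have polynomial entries, so every term of this
sequence is divisible by $P(x_b\pm x_c,m)$ by Proposition \ref{div}.

\medskip

\noindent II)\quad
\emph{The derivations form a basis.} Their degrees add up to
$$
1+\sum_{u=0}^{\ell-1}(2m\ell+2u+1)=1+(2m+1)\ell^2=|c\cat(B_\ell,m)|.
$$
Only $\delta_E$ involves $\partial_z$, so they are linearly independent
provided that $\det[F_{u,i}]_{0\leq u<\ell,\,1\leq i\leq\ell}\neq0$. In
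the graded lexicographic order, the leading monomial of $F_{u,i}$ is the
largest of the monomials \eqref{mono}. It has the form $x_i^{2u}M_i$,
with $M_i$ independent of $u$. The term of the determinant given by a
bijection $\sigma\colon\{1,\dotsc,\ell\}\to\{0,\dotsc,\ell-1\}$ thus has
leading monomial $\prod_ix_i^{2\sigma(i)}M_i$. These $\ell!$ monomials
are distinct, so the largest of them cannot cancel. The determinant is
therefore nonzero, and Theorem \ref{Main} follows from Theorem
\ref{Saito}. \qed

\begin{rem}\label{credit}
Formula \eqref{prod} is the iterated form of the recursion (9) in
\cite{K}, and Lemma \ref{comm} is equivalent to \cite[Lemma 6(2)]{K}. In
our notation, the recurrence \cite[Lemma 6(1)]{K}, proved there by
telescoping, says that a product $T_xT_y$ commutes with $L$. We check
this for a single factor, where no sum occurs.

The numbers $\lambda_u$ are, up to an additive constant, the
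interpolation nodes for type $B$ in \cite{KK}. For $d=m$, the equation
$T_yf=g_y$ of Lemma \ref{common} is equivalent to the type $B$ case of
the second Pfaff--Saalsch\"utz evaluation in the proof of
\cite[Proposition 4]{KK}. The new step here is to choose, for each $d$,
one sequence $f$ that serves for both $x$ and $y$.

The use of leading monomials in II) follows \cite[\S2.2]{FWY} and
\cite[\S3]{K}.
\end{rem}

\end{document}
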